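\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\crefname{conjecture}{Conjecture}{Conjectures}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\zo}{\{0,1\}}
\DeclareMathOperator{\sign}{sign}

\title{Sparse Juntas Saturate a Sharper Hardcore Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a function on $n$ bits is $\delta$-hard for circuits of size $s$, Impagliazzo's hardcore lemma gives a smooth distribution on which circuits of size $\Omega(s\gamma^2/\log(1/\delta))$ have advantage less than $\gamma$. Blanc, Hayderi, Koch, and Tan, and then Kumar, showed that the factor $\gamma^2$ is unavoidable. Kumar conjectured the same for the factor $\log(1/\delta)$.

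We determine the loss up to a constant factor for all $\delta,\gamma\le 0.49$ in the range $s\ge\gamma^{-2-\eps}$ of Kumar's theorem. The correct size is $s\gamma^2/\ell$, where
\[\ell=\min\left\{\log(1/\delta),\ \log\big(2^n/(ns)\big),\ \sqrt{\gamma s}\right\}.\]
In this range the conjecture is therefore true when the first term is the smallest, but it is false in general. We also show that $\eps$ cannot be removed from Kumar's theorem, although it can be removed for smooth distributions when $\delta=0.01$ and $\gamma\ge 1/\mathrm{poly}(n)$.
\end{abstract}

\section{Introduction}

Suppose that $f:\zo^n\to\{\pm1\}$ is \emph{$\delta$-hard for size $s$}: no circuit with at most $s$ gates agrees with it on more than a $1-\delta$ fraction of inputs. The hardcore lemma concentrates this hardness on one distribution, at the price of weakening the circuits. How high is that price?

A circuit $C$ \emph{$\gamma$-correlates} with $f$ over a distribution $H$ if $\Pr_{x\sim H}[C(x)=f(x)]\ge\frac12+\gamma$. If no circuit of size at most $d$ does so, then $H$ is \emph{$\gamma$-hardcore for size $d$}. We call $H$ \emph{$\delta$-smooth} if it gives every input probability at most $1/(\delta2^n)$, and we identify a set with the uniform distribution on it.

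\begin{theorem}[\cite{Imp95,KS03,BHK09}]\label{thm:classic}
Let $\delta,\gamma\in(0,\frac12)$, and let $s\gamma^2/\log(1/\delta)$ exceed a sufficiently large constant. Every function that is $\delta$-hard for size $s$ has an $\Omega(\delta)$-smooth distribution that is $\gamma$-hardcore for size $\Omega\big(s\gamma^2/\log(1/\delta)\big)$.
\end{theorem}

Lu, Tsai, and Wu \cite{LTW11} showed that a class of black-box proofs must suffer this loss. Kumar conjectured that the statement itself cannot be improved.

\begin{conjecture}[{\cite[Conjecture 1]{Kum25}}]\label{conj}
For all $\delta,\gamma$, all large $n$, and $\Omega(\log(1/\delta)/\gamma^2)\le s\le O(2^n/n)$, some $f$ is $\delta$-hard for size $s$ and yet, over every set of density $\Omega(\delta)$, $\gamma$-correlates with a circuit of size $O\big(s\gamma^2/\log(1/\delta)\big)$.\footnote{As befits a converse to the hardcore lemma, we read $\Omega(\delta)$ here as allowing any fixed positive multiple of $\delta$.}
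\end{conjecture}

The first unconditional evidence came from Blanc, Hayderi, Koch, and Tan \cite{BHKT24}. For constant $\delta$, they showed that the factor $\gamma^2$ is necessary, using a majority of random functions on disjoint blocks. Their construction needs $\gamma=\Omega(1/\sqrt n)$. Kumar removed that restriction by using a random junta.

\begin{theorem}[{\cite[Theorem 3]{Kum25}}]\label{thm:kumar}
Fix $\eps>0$. Let $\delta\in(0,0.49)$, $\gamma\in(0,\frac12)$, $n$ large, $n\le s\le O(2^n/n)$, and $s\ge\gamma^{-2-\eps}$. Some $f$ is $\delta$-hard for size $s$ and, over every distribution, $\gamma$-correlates with a circuit of size $O_\eps(s\gamma^2)$.
\end{theorem}

Neither result shows that the loss must grow as $\delta\to0$. Kumar asked for the optimal dependence on $\delta$, and whether the slack $\eps$ can be removed. We address both questions. Throughout the paper, $c>0$ is a sufficiently small absolute constant, and
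\begin{equation}\label{eq:ell}
\ell\coloneqq\min\left\{\log\frac1\delta,\ \log\frac{2^n}{ns},\ \sqrt{\gamma s}\right\},
\qquad D\coloneqq\frac{s\gamma^2}{\ell}.
\end{equation}
Our main theorem shrinks the circuits in \cref{thm:kumar} by the factor $\ell$, which can be as large as $\Theta(n)$.

\begin{theorem}\label{thm:tight}
Let $\delta,\gamma\in(0,0.49]$ and $\gamma^{-2}\le s\le c2^n/n$. There is an $f:\zo^n\to\{\pm1\}$ such that
\begin{itemize}
\item $f$ is $\delta$-hard for size $s$;
\item over every distribution on $\zo^n$, $f$ $\gamma$-correlates with a circuit of size
\[O\left((D+1)\cdot\frac{\log s}{\log(2s\gamma^2)}+\log s\right).\]
\end{itemize}
The additive $\log s$ can be dropped when $s\gamma^2\ge\log^4s$. In particular, if $s\ge\gamma^{-2-\eps}$, the size is $O_\eps(D+1)$.
\end{theorem}

The second and third terms in \eqref{eq:ell} are necessary, because each of them gives a stronger hardcore lemma.

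\begin{theorem}\label{thm:sharp}
Let $\delta,\gamma\in(0,\frac12)$, $s\le 2^n/(2n)$, and $cD\ge1$. Every $f:\zo^n\to\{\pm1\}$ that is $\delta$-hard for size $s$ has a $(\delta/2)$-smooth distribution that is $\gamma$-hardcore for size $cD$. If $\delta2^n\ge s\log(n+s)$, it also has a set of density at least $\delta/4$ that is $\gamma$-hardcore for size $cD$.
\end{theorem}

For $s\ge\gamma^{-2-\eps}$, the two theorems match up to a constant depending only on $\eps$. They have the following consequences.
\begin{itemize}
\item For $\delta,\gamma\le0.49$, \cref{conj} holds, even over arbitrary distributions, whenever $s\ge\gamma^{-2-\eps}$ and $\ell=\Omega(\log(1/\delta))$. If $n^2/\gamma\le s\le2^{0.99n}$, the last condition holds for every $\delta\ge2^{-n}$.
\item \cref{conj} is false in general. \cref{thm:sharp} gives hardness against size $\Omega(\sqrt{s\gamma^3})$ however small $\delta$ is. Take $\gamma=\frac14$, $s=\Theta(\log(1/\delta))$, any $n\ge2\log(1/\delta)$, and $\delta\to0$. The conjecture predicts circuits of size $O(1)$, but there is always a hardcore set for size $\Omega(\sqrt{\log(1/\delta)})$.
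\item When $s=\Theta(2^n/n)$, the loss does not depend on $\delta$ at all (see also \cref{rem:top}).
\end{itemize}

Our last result shows that the need for the slack $\eps$ depends on whether $1/\gamma$ is polynomial in $n$.

\begin{theorem}\label{thm:slack}
Let $\gamma\in(0,0.49]$ and $\gamma^{-2}\le s\le c2^n/n$.
\begin{enumerate}
\item[(i)] Let $s$ exceed a sufficiently large constant, and let $d\ge1$ be an integer with $\sum_{i\le2d}\binom ni\le\sqrt s$. For every $\delta\in(0,\frac12)$, every $f$ that is $\delta$-hard for size $s$ has a $\delta$-smooth distribution that is $\gamma$-hardcore for size $d$.
\item[(ii)] Let $\kappa\ge1$, $\zeta\in(0,1]$, and $\gamma\ge n^{-\kappa}$. Some $f$ is $0.01$-hard for size $s$ and, over every $\zeta$-smooth distribution, $\gamma$-correlates with a circuit of size $O_{\kappa,\zeta}(s\gamma^2)$.
\end{enumerate}
\end{theorem}

When $s=\gamma^{-2}$ and $\gamma=n^{-\omega(1)}$, part (i) allows $d\to\infty$ although $s\gamma^2=1$. So \cref{thm:kumar} is false with $\eps=0$. For $s=\gamma^{-2}=2^{n/2}$, it allows $d=\Omega(\log s)$, which matches \cref{thm:tight}. Part (ii) removes the slack for smooth distributions on a range of $(\gamma,s)$ that contains the range of \cite{BHKT24}.

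One case remains open. When $s\gamma^2=s^{o(1)}$, \cref{thm:tight,thm:sharp} can differ by a factor of $O(\log s)$, and we do not determine the optimal size throughout that window.

\subsection{Proof Overview}

By the minimax theorem, $f$ correlates with a small circuit over every distribution exactly when one \emph{random} small circuit has an advantage on every input. We take this view throughout.

\subsubsection{Overview of \cref{thm:tight}}

The factor $\ell$ comes from the gap between storing a string and recognizing it. Take a random table $F:\zo^k\to\zo^m$ with $m=\Theta(\ell)$, and ask whether an input $(i,v)$ satisfies $v=F(i)$. A circuit with error much smaller than $2^{-m}$ must encode most of the table, which is $m2^k$ bits. A random circuit can instead run the textbook equality test \cite{KN97}, comparing one random coordinate of the encodings of $v$ and $F(i)$. That coordinate is a Boolean function of $i$. By the approximation theorem of \cite{ACR97,Kum25}, about $\gamma^22^k$ bits suffice to guess it with advantage $\gamma$.

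This circuit needs about $m$ gates just to read $v$, which may be too many. We therefore include the gate values of the encoder in the input, as in the Cook--Levin reduction. The test has advantage only $\gamma$, so checking a random $\gamma$ fraction of the gates is enough to outweigh any false claim. This costs $\gamma m$ gates, and $\gamma\ell\le D$ is exactly the condition $\ell\le\sqrt{\gamma s}$.

When $D$ is very small, even reading $i$ is too expensive. In that case we replace the graph of $F$ by a random set of points. We recognize the set with random short parities, weighted by a Riesz product. Riesz products are the classical tool for interpolation on Sidon sets \cite{Rud62}. Here we must also control the result at every point outside the set, which we do with a sixth-moment trace bound.

\subsubsection{Overview of \cref{thm:sharp}}

Nisan's proof of the hardcore lemma (see \cite{Imp95}) finds a random circuit of size $d$ that has advantage $\gamma$ outside a small set $B$. It then takes a majority of $O(\log(1/\delta)/\gamma^2)$ samples. If $s$ is close to $2^n/n$, we can stop sampling early and correct the remaining errors with a table. This gives the second term of \eqref{eq:ell}.

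For the third term, first suppose that $B$ is empty. Every relevant variable must then be read with probability $\Omega(\gamma)$, as in lower bounds for nonadaptive queries \cite{Mon10}. So $f$ depends on $O(d/\gamma)$ variables, and Adleman's argument \cite{Adl78} computes it in size $O(d^2/\gamma^3)$. We show that this argument survives a nonempty $B$. Any path that flips only rarely read variables and changes the value of $f$ must meet $B$. The edge-isoperimetric inequality then forces $f$ to be close to a function of the frequently read variables.

\section{Preliminaries}

Logarithms are to base $2$. Circuits have arbitrary gates of fan-in two and free constants, and size is the number of gates. An output bit $z$ is read as $(-1)^z$. We identify $\zo^m$ with $\F_2^m$, write $e_i$ for the standard basis vectors, and put $\chi_\sigma(u)=(-1)^{\langle\sigma,u\rangle}$.

We use three standard facts. Circuits of size $s$ on $m$ inputs compute at most $2^{O(s\log(s+m))}$ functions. The majority of $T$ bits has a circuit of size $O(T)$. Adding unused variables preserves $\delta$-hardness, since they can be fixed by averaging. By the last fact, it suffices to construct our hard functions on at most $n$ variables.

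\begin{definition}
For $d\ge1$, let $\cK_d$ be the convex hull of the $\pm1$-valued functions with circuits of size at most $d$. We say that $f$ has \emph{margin $\beta$ over size $d$ outside $B$} if some $p\in\cK_d$ satisfies $f(x)p(x)\ge\beta$ for all $x\notin B$. We omit $B$ when it is empty.
\end{definition}

The set $\cK_d$ is closed under negation and contains the constants in $[-1,1]$. If $f$ has margin $2\gamma$ over size $d$, then by averaging it $\gamma$-correlates over every distribution with a circuit of size at most $d$. The next lemma is standard. Its first two parts make up Nisan's argument.

\begin{lemma}\label{lem:basic}
Let $f:\zo^n\to\{\pm1\}$ and $d\ge1$.
\begin{enumerate}
\item[(a)] Let $\zeta\in(0,1]$. If no $\zeta$-smooth distribution is $\gamma$-hardcore for size $d$, then $f$ has margin $2\gamma$ over size $d$ outside a set of density less than $\zeta$.
\item[(b)] If $f$ has margin $2\gamma$ over size $d$ outside $B$, and $0<\eta\le\frac12$, then some circuit of size $O(d\log(1/\eta)/\gamma^2)$ errs on at most $\eta2^n$ inputs outside $B$.
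\item[(c)] If $f$ has margin $\beta>0$ over size $d$, and $K\ge1$, then it has margin $\min\{K\beta,0.98\}$ over size $O_K(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the minimax theorem gives $p\in\cK_d$ with $\E_H[fp]\ge2\gamma$ for every $\zeta$-smooth $H$. If $\{x:f(x)p(x)<2\gamma\}$ had density at least $\zeta$, the uniform distribution on it would violate this.

For (b), write $p$ as the expectation of a random circuit, take the majority of $O(\log(1/\eta)/\gamma^2)$ independent samples, and apply Hoeffding's inequality and averaging.

For (c), the majority of three samples has expectation $\phi(p)$, where $\phi(z)=(3z-z^3)/2$. The function $\phi$ is odd and increasing on $[-1,1]$, and $\phi(z)\ge1.01z$ on $[0,0.98]$. Iterate $O(1+\log K)$ times.
\end{proof}

We will sample short parities as follows. For even $t$ with $2\le t\le\sqrt m$, let $\nu_{m,t}$ be the distribution of the sum of $t$ independent uniformly random basis vectors of $\F_2^m$. Let $b(u)=\frac1m\sum_{i=1}^m(-1)^{u_i}$.

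\begin{lemma}\label{lem:nu}
For $\nu=\nu_{m,t}$, we have $\E_{\sigma\sim\nu}\chi_\sigma(u)=b(u)^t$ and $\max_\sigma\nu(\sigma)=\E_u\,b(u)^t\le m^{-t/4}$.
\end{lemma}

\begin{proof}
The first identity follows from independence. By Fourier inversion, $\nu(\sigma)=\E_u[b(u)^t\chi_\sigma(u)]\le\E_u\,b(u)^t=\nu(0)$. If the $t$ basis vectors sum to zero, they can be matched into equal pairs. There are at most $t^{t/2}$ matchings, so $\nu(0)\le(t/m)^{t/2}\le m^{-t/4}$.
\end{proof}

Finally, we quote three results. The first is due to Andreev, Clementi, and Rolim \cite{ACR97} when $H$ is uniform.

\begin{theorem}[{\cite[Theorem 4]{Kum25}}]\label{thm:approx}
Let $\gamma\in(0,\frac12)$ and $M\coloneqq\gamma^22^k>729$. For every $g:\zo^k\to\{\pm1\}$ and every distribution $H$, some circuit of size $O(M/\log M+k)$ $\gamma$-correlates with $g$ over $H$.
\end{theorem}

\begin{theorem}[\cite{Spi96}]\label{thm:code}
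There are constants $\alpha\in(0,\frac12]$ and $w_0$ with the following property. For every $m$ there is a linear map $\enc:\F_2^m\to\F_2^{m'}$, computed by a circuit with at most $w_0m$ gates, under which distinct messages differ in at least $\alpha m'$ coordinates.
\end{theorem}

We fix $\alpha$ and $w_0$, call this circuit the \emph{encoder}, and assume without loss of generality that each of its outputs is a gate.

\begin{theorem}[Edge isoperimetry \cite{Har64}]\label{thm:harper}
If $A\subseteq\zo^r$ has density $a>0$, then
\[\sum_{i=1}^r\Pr_x[\mathbf 1_A(x)\ne\mathbf 1_A(x+e_i)]\ge2a\log(1/a).\]
\end{theorem}

\section{Tightness for Every \texorpdfstring{$\delta$}{delta}}

In this section $\gamma\le0.49$. Let $W$ be a circuit with $w$ gates, and let $A$ be a set of inputs to $W$. Call a pair $(u,y)$ \emph{valid} if $y\in\zo^w$ lists the gate values of $W$ on input $u$. Define
\[f_{A,W}(u,y)\coloneqq\begin{cases}+1&\text{if $(u,y)$ is valid and $u\in A$,}\\-1&\text{otherwise.}\end{cases}\]
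We first show that a test of small amplitude only needs to be correct on valid pairs.

\begin{lemma}\label{lem:promise}
Suppose that $P/30\in\cK_d$, that $|P|\le2\gamma$ everywhere, and that every valid pair satisfies
\[P(u,y)\ge(1-\tfrac\alpha2)\gamma\ \text{ if }u\in A,\qquad P(u,y)\le(1-\tfrac{3\alpha}2)\gamma\ \text{ if }u\notin A.\]
Then $f_{A,W}$ has margin $2\gamma$ over size $O(d+\gamma w)$.
\end{lemma}

\begin{proof}
Call a gate \emph{violated} if its value in $y$ is inconsistent with the values that $(u,y)$ gives to its two inputs. A pair is valid exactly when no gate is violated. Split the gates into $\lceil1/\gamma\rceil$ possibly empty groups of size at most $\lceil\gamma w\rceil$. Let $V(u,y)$ be the fraction of groups that contain a violated gate. Then $V=0$ on valid pairs and $V\ge\gamma/2$ on invalid pairs. A $\{0,1\}$-valued function is the average of its $\pm1$ version and the constant $1$, so $V\in\cK_{O(\gamma w+1)}$.

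Put $P'=P-(1-\alpha)\gamma-4V$. Then $P'/35\in\cK_{O(d+\gamma w)}$. On valid pairs, $f_{A,W}P'\ge\alpha\gamma/2$ by hypothesis. On invalid pairs,
\[P'\le2\gamma-(1-\alpha)\gamma-2\gamma\le-\alpha\gamma/2.\]
So $f_{A,W}$ has margin $\alpha\gamma/70$, and \cref{lem:basic}(c) raises this to $2\gamma$.
\end{proof}

In both of our constructions $W$ is the encoder for $m$-bit messages, so $w\le w_0m$. We write $y[j]$ for the coordinate of $y$ that belongs to its $j$th output.

\begin{lemma}\label{lem:graph}
Let $F:\zo^k\to\zo^m$ be arbitrary, and suppose that $M\coloneqq\gamma^22^k>729$. Let $A$ be the graph of $F$, and let $W$ apply the encoder to the second part of $u=(i,v)$. Then $f_{A,W}$ has margin $2\gamma$ over size $O(M/\log M+k+\gamma m)$.
\end{lemma}

\begin{proof}
Let $d$ be the size bound in \cref{thm:approx}. We claim that every $q:\zo^k\to[-\gamma,\gamma]$ lies in $\cK_d$. Otherwise, a separating hyperplane gives $z$ with $\sum_i|z(i)|=1$ and
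\[\sum_iz(i)C(i)<\sum_iz(i)q(i)\le\gamma\]
for all $C$ of size at most $d$. But \cref{thm:approx}, applied to $H=|z|$ and $g=\sign z$, gives a $C$ for which the left side is at least $2\gamma$.

Apply the claim to $q_j(i)=\gamma(-1)^{\enc(F(i))_j}$ for each $j\le m'$, and set
\[P(i,v,y)\coloneqq\E_j\big[(-1)^{y[j]}q_j(i)\big],\]
where $j$ is uniform. Then $P\in\cK_{d+1}$ and $|P|\le\gamma$. On valid pairs, $P=\gamma$ if $v=F(i)$, and $P\le(1-2\alpha)\gamma$ otherwise. Now apply \cref{lem:promise}.
\end{proof}

The second construction reaches circuits of size $o(\log s)$, and even of constant size.

\begin{lemma}\label{lem:riesz}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $t$ be even with $2\le t\le\sqrt m$, put $\rho=m^{-t/4}$, and suppose that
\[N\gamma^3\le c_1\qquad\text{and}\qquad\rho\,e^{31\gamma^2N}\le c_1\gamma^6.\]
Let $a_1,\dots,a_N$ be independent and uniform in $\F_2^m$, let $A=\{a_1,\dots,a_N\}$, and let $W$ be the encoder. With probability at least $\frac12$, the function $f_{A,W}$ has margin $2\gamma$ over size $O(t+\gamma m)$.
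\end{lemma}

\begin{proof}
Put $\eta=\alpha/4$ and $\nu=\nu_{m,t}$. The hypotheses imply $N^2\rho\le c_1$. Since $\enc$ is linear, we can write $\enc(u)_j=\langle g_j,u\rangle$. For $\lambda\ne0$, define the Riesz product and its nonlinear part by
\[R(\lambda)\coloneqq\prod_{i=1}^N\big(1+\gamma\chi_\lambda(a_i)\big),\qquad
Q(\lambda)\coloneqq\sum_{\substack{I\subseteq\{1,\dots,N\}\\|I|\ge2}}\gamma^{|I|}\prod_{i\in I}\chi_\lambda(a_i).\]
Set $Q(0)\coloneqq0$, and let $\omega(\lambda)\coloneqq\gamma\sum_i\chi_\lambda(a_i)+Q(\lambda)$. Thus $\omega(\lambda)=R(\lambda)-1$ for $\lambda\ne0$, and $\omega(0)=\gamma N$.

Draw a uniform $j\le m'$ and $\sigma,\tau\sim\nu$, all independently. Our test is
\[P(u,y)\coloneqq\E_{j,\sigma,\tau}\Big[\omega(g_j+\sigma+\tau)\,(-1)^{y[j]}\chi_\sigma(u)\chi_\tau(u)\Big].\]
Let $\pi_i(y)\coloneqq\E_j(-1)^{y[j]+\enc(a_i)_j}$. By \cref{lem:nu},
\begin{equation}\label{eq:split}
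P(u,y)=\gamma\sum_{i=1}^Nb(u+a_i)^{2t}\,\pi_i(y)+\Delta(u,y),
\end{equation}
where $\Delta$ is defined like $P$, with $Q$ in place of $\omega$. We establish three estimates, each holding with probability at least $0.9$ over the $a_i$.

\medskip\noindent\emph{The total weight.} For $\lambda\ne0$, the random variable $R(\lambda)$ is nonnegative with mean $1$, so $\E_a|\omega(\lambda)|\le2$. Also, $g_j+\sigma+\tau=0$ with probability at most $\rho$. Hence $\E_{j,\sigma,\tau}|\omega(g_j+\sigma+\tau)|$ has mean at most $2+\rho\gamma N\le3$. By Markov's inequality it is at most $30$ with probability at least $0.9$. Each parity in the definition of $P$ involves at most $2t+1$ variables, so in that event
\begin{equation}\label{eq:weight}
P/30\in\cK_{2t}.
\end{equation}

\noindent\emph{The main term.} The functions $\varphi_u:\sigma\mapsto\chi_\sigma(u)$ are unit vectors in $L^2(\nu)$, and $\langle\varphi_u,\varphi_v\rangle=b(u+v)^t$. Let $G$ be the Gram matrix of $\varphi_{a_1},\dots,\varphi_{a_N}$. By \cref{lem:nu}, the sum of squares of its off-diagonal entries has mean at most $N^2\rho\le c_1$. For small $c_1$, this sum is at most $\eta^2$ with probability at least $0.9$. Then $G$ has operator norm at most $1+\eta$, and so for every $u$,
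\begin{equation}\label{eq:bessel}
\sum_ib(u+a_i)^{2t}=\sum_i\langle\varphi_u,\varphi_{a_i}\rangle^2\le1+\eta.
\end{equation}

\noindent\emph{The remainder.} View $Q(g_j+\sigma+\tau)$ as the kernel of an operator $\mathcal Q$ between the $L^2$ spaces of $\tau$ and of $(j,\sigma)$. Each value $\Delta(u,y)$ is the associated bilinear form evaluated at two unit vectors. Therefore, for all $(u,y)$,
\[|\Delta(u,y)|^6\le\|\mathcal Q\|^6\le X\coloneqq\operatorname{tr}\big((\mathcal Q\mathcal Q^*)^3\big)=\E\prod_{r=1}^6Q(\lambda_r).\]
In the last expectation, the vertices of a hexagon are labeled alternately by independent copies of $g_j+\sigma$ and of $\tau$, and $\lambda_r$ is the sum of the two labels on the $r$th edge.

If some $\lambda_r$ is zero, the product vanishes. For fixed nonzero $\lambda_1,\dots,\lambda_6$,
\begin{equation}\label{eq:expand}
\E_a\prod_{r=1}^6Q(\lambda_r)=\sum_{|I_1|,\dots,|I_6|\ge2}\gamma^{|I_1|+\dots+|I_6|}\prod_{i=1}^N\mathbf 1\Big[\sum_{r:\,i\in I_r}\lambda_r=0\Big].
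\end{equation}
Call the tuple $(\lambda_r)$ \emph{generic} if no nonempty proper subset of the edges has sum zero. Each of these $62$ subsets covers some vertex exactly once, so by \cref{lem:nu} its sum is zero with probability at most $\rho$. The tuple is thus generic except with probability $62\rho$.

For a generic tuple, only the terms with $I_1=\dots=I_6$ survive in \eqref{eq:expand}. They contribute $\sum_{h\ge2}\binom Nh\gamma^{6h}\le(N\gamma^6)^2$, because $N\gamma^6\le1$. For any other nonzero tuple, dropping the conditions $|I_r|\ge2$ only adds nonnegative terms. By H\"older's inequality, \eqref{eq:expand} is then at most
\[\E_a\prod_rR(\lambda_r)\le\max_r\E_aR(\lambda_r)^6=(1+15\gamma^2+15\gamma^4+\gamma^6)^N\le e^{31\gamma^2N}.\]
Altogether, $\E_aX\le N^2\gamma^{12}+62\rho e^{31\gamma^2N}\le63c_1\gamma^6$. Since $X\ge0$, Markov's inequality shows that for small $c_1$, with probability at least $0.9$,
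\begin{equation}\label{eq:rem}
|\Delta(u,y)|\le\eta\gamma\quad\text{for all }(u,y).
\end{equation}

\noindent\emph{Conclusion.} Suppose that \eqref{eq:weight}, \eqref{eq:bessel}, and \eqref{eq:rem} all hold. Since $|\pi_i|\le1$, equation \eqref{eq:split} gives $|P|\le(1+2\eta)\gamma\le2\gamma$ everywhere. Now let $(u,y)$ be valid. If $u=a_i$, the $i$th summand in \eqref{eq:split} equals $1$, and the others have total absolute value at most $\eta$. So $P\ge(1-2\eta)\gamma=(1-\frac\alpha2)\gamma$. If $u\notin A$, then $\pi_i(y)\le1-2\alpha$ for every $i$. So
\[P\le\big((1+\eta)(1-2\alpha)+\eta\big)\gamma\le(1-\tfrac{3\alpha}2)\gamma.\]
\cref{lem:promise} completes the proof.
\end{proof}

It remains to choose parameters and count circuits.

\begin{proof}[Proof of \cref{thm:tight}]
The hypotheses give $s>4$ and $\ell\ge1$. Since $\ell^2\le\gamma s$, we also have $\gamma\ell\le D$. Put
\[\Lambda\coloneqq(D+1)\log s,\qquad d^*\coloneqq\frac{\Lambda}{\log(2s\gamma^2)}\ge D+1.\]
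Our target size is $O(d^*+\log s)$.

Let $K$ be a large absolute constant, let $K'$ be large in terms of $K$, and take $c\le1/(4K)$. Let $N=2^k$ be the least power of two with $N\ge K\Lambda/\gamma^2$. Then
\begin{equation}\label{eq:N}
K\Lambda\le\gamma^2N\le2K\Lambda,\qquad \frac{Ks\log s}{\ell}\le N\le4Ks\log s,\qquad k\le n-\log\frac{2^n}{ns}+\log(4K).
\end{equation}
Each function below has at most $k+\ell\le\log(4K)+3s$ variables. For large $K$, circuits of size $s$ on that many variables compute at most $2^{\sqrt K\,s\log s}$ functions. All union bounds are over these functions.

\medskip\noindent\emph{Case 1: $\ell\le K^{1/4}$.} Here we use Kumar's random junta. By \eqref{eq:N} and the choice of $c$, we have $k\le n$. Let $f$ be a uniformly random function on $k$ bits. A fixed circuit errs on less than a $0.49$ fraction of inputs with probability $2^{-\Omega(N)}$. Since $N\ge K^{3/4}s\log s$, a union bound shows that some $f$ is $\delta$-hard. \cref{thm:approx} gives correlating circuits of size $O(\Lambda/\log\Lambda+\log s)$.

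\medskip
In the other two cases, set $m=\lfloor\ell/(2w_0+2)\rfloor$, and let $w$ be the size of the encoder. Then
\[m\ge4,\qquad m+w\le\ell/2,\qquad mN=\Omega(Ks\log s),\]
where the last implied constant does not depend on $K$.

\medskip\noindent\emph{Case 2: $K^{1/4}<\ell\le K'\Lambda^3$.} Let $f$ be the function of \cref{lem:graph} for a uniformly random $F$. By \eqref{eq:N}, its number of variables is $k+m+w\le n-\ell/2+\log(4K)\le n$.

Fix a circuit $C$, and suppose that it errs on less than a $\delta$ fraction of inputs. Since $\delta\le2^{-\ell}\le2^{-m-w}/4$, it makes fewer than $N/4$ errors. If $C$ makes no error on the inputs beginning with $i$, then $C$ determines $F(i)$. So $F$ is specified by the set of the remaining indices and its values on them, which leaves at most $2^N2^{mN/4}$ choices. The event therefore has probability at most $2^{N-3mN/4}\le2^{-mN/2}$, and a union bound shows that some $F$ makes $f$ $\delta$-hard. As $\gamma m\le D$, \cref{lem:graph} gives correlating circuits of size $O(\Lambda/\log\Lambda+\log s+D)$.

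\medskip
In Cases 1 and 2 we have $s\gamma^2=D\ell\le K'(D+1)^4\log^3s\le K'\Lambda^4$. Hence $\Lambda/\log\Lambda=O(d^*)$, and the size is $O(d^*+\log s)$. If $s\gamma^2\ge\log^4s$, the same inequality gives $K'(D+1)^4\ge(s\gamma^2)^{1/4}$. Then $D+1=\Omega(\log(2s\gamma^2))$, so $\log s=O(d^*)$.

\medskip\noindent\emph{Case 3: $\ell>K'\Lambda^3$.} Let $t$ be the least even integer with $t\ge1000K\Lambda/\log m$. Since $m=\Omega(K'\Lambda^3)$ and $\log s\le\Lambda$, taking $K'$ large ensures that $t\le\sqrt m$ and $N\le2^{m/2}$. The remaining hypotheses of \cref{lem:riesz} also hold:
\begin{gather*}
N\gamma^3\le2K\Lambda\gamma\le2K\Lambda D/\ell\le2K/K'\le c_1,\\
\rho\,e^{31\gamma^2N}\le2^{-250K\Lambda}e^{62K\Lambda}\le s^{-160K}\le c_1\gamma^6.
\end{gather*}
The last step uses $\gamma^6\ge s^{-3}$.

Let $f=f_{A,W}$ be the random function of that lemma. It has $m+w\le\ell\le n$ variables. Since $\delta\le2^{-m-w}$, it is $\delta$-hard unless a circuit of size $s$ computes it exactly. A fixed circuit computes $f_{A,W}$ for at most one set $A$, and each set occurs with probability at most $(N/2^m)^N\le2^{-mN/2}$. By a union bound, $f$ is $\delta$-hard with probability greater than $\frac12$.

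Hence some $\delta$-hard $f$ has margin $2\gamma$ over size $O(t+\gamma m)=O(\Lambda/\log\ell+D+1)$. In this case $2s\gamma^2=2D\ell\le\ell^2$, so the size is $O(d^*)$.

\medskip
Finally, suppose that $s\ge\gamma^{-2-\eps}$. Then $s\gamma^2\ge s^{\eps/(2+\eps)}$, so $d^*=O_\eps(D+1)$. Moreover, either $s\gamma^2\ge\log^4s$ or $s=O_\eps(1)$. In both cases the size is $O_\eps(D+1)$.
\end{proof}

\section{A Sharper Hardcore Lemma}

We give two alternatives to \cref{lem:basic}(b) whose cost does not depend on the target error. The first accounts for the term $\sqrt{\gamma s}$.

\begin{lemma}\label{lem:iso}
Let $\gamma\in(0,\frac12)$, and suppose that $f$ has margin $2\gamma$ over size $d\ge1$ outside a set $B$ of density $\mu$. Then some circuit of size $O(d^2/\gamma^3)$ disagrees with $f$ on at most a $2\mu$ fraction of inputs.
\end{lemma}

\begin{proof}
Put $h=4d/\gamma$. If $\mu\ge2^{-3h}$, apply \cref{lem:basic}(b) with $\eta=2^{-3h}$. So assume that $\mu<2^{-3h}$.

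Let $p$ witness the margin, and write it as the expectation of a random circuit of size at most $d$. Let $q_i$ be the probability that this circuit depends on $x_i$. Then
\[\sum_iq_i\le2d\qquad\text{and}\qquad|p(x)-p(x+e_i)|\le2q_i.\]
The set $J=\{i:q_i>\gamma/2\}$ has at most $h$ elements. Write $x=(z,y)$ with $z=x_J$. Let $\mu_z$ be the density of $B$ in the subcube given by $z$, so that $\mu_z\le2^h\mu<2^{-2h}$.

Fix $z$. Choose $\theta$ uniformly from $(-\gamma,\gamma)$, and cut the subcube into the sides $\{p>\theta\}$ and $\{p\le\theta\}$. An edge $\{x,x+e_i\}$ with $i\notin J$ is cut with probability at most $q_i/\gamma$. If it is cut, then $|p(x)|\le|\theta|+2q_i<2\gamma$, so $x\in B$. Hence
\[\E_\theta\sum_{i\notin J}\Pr_y\big[\{x,x+e_i\}\text{ is cut}\big]\le\mu_z\cdot\frac{2d}\gamma=\frac{h\mu_z}2.\]
Fix a $\theta$ that achieves this bound, and let $a\le\frac12$ be the density of the smaller side.

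We claim that $a\le\mu_z/4$. If $a>0$, \cref{thm:harper} gives $a\log(1/a)\le h\mu_z/4$. Since $\log(1/a)\ge1$, this first yields $a\le h2^{-2h}/4\le2^{-h}$. So in fact $\log(1/a)\ge h$, and the claim follows.

Let $E_z$ be the set of $y$ such that $(z,y)$ lies in $B$ or on the smaller side. It has density at most $2\mu_z$. Outside $B$ we have $f=\sign(p-\theta)$, so $f(z,\cdot)$ takes a single value $g(z)$ outside $E_z$. Averaging over $z$ gives $\Pr_x[f(x)\ne g(x_J)]\le2\mu$.

It remains to compute $g$. Since $\sum_z2\mu_z\le2^{h+1}\mu<1$, some $y^*$ lies in none of the sets $E_z$. Then $g(z)p(z,y^*)\ge2\gamma$ for \emph{every} $z$, so $g$ has margin $2\gamma$ over size $d$. It has at most $h$ variables, so \cref{lem:basic}(b) with $\eta=2^{-h-1}$ computes it exactly in size $O(dh/\gamma^2)=O(d^2/\gamma^3)$.
\end{proof}

The second alternative corrects errors with a table. We need only a weak form of Lupanov's bound for sparse functions \cite{Lup65}, and include a proof for completeness.

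\begin{lemma}\label{lem:sparse}
If $2^{-n/10}\le\eta\le\frac12$, then membership in any subset of $\zo^n$ of density at most $\eta$ can be decided in size $O(\sqrt\eta\,2^n/n)$.
\end{lemma}

\begin{proof}
We may assume that $n\ge20$. Let $L=2^r$ be the largest power of two not exceeding $n/(10\sqrt\eta)$, so that $1\le r<n$, and put $q=\lceil\eta L\rceil$. Since $\sqrt\eta\log(e/\eta)\le2$, the number of subsets of $\zo^r$ with at most $q$ elements is at most
\[\eta^{-q}(1+\eta)^L\le\eta^{-1}(e/\eta)^{\eta L}\le2^{0.3n}.\]
Write the input as $(z,v)$ with $v\in\zo^r$. Compute all minterms of $z$ and of $v$ with $O(2^n/L+L)$ gates. Then compute $\mathbf 1[v\in V]$ for every $V$ with $|V|\le q$, using one further gate each.

The given set is a union of at most $2^n/L+\eta2^n/q\le2^{n+1}/L$ sets of the form $\{z\}\times V$ with $|V|\le q$. Each costs two more gates. The total is $O(2^n/L+L+2^{0.3n})=O(\sqrt\eta\,2^n/n)$.
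\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
Let $d=cD$, and suppose that no $(\delta/2)$-smooth distribution is $\gamma$-hardcore for size $d$. By \cref{lem:basic}(a), $f$ has margin $2\gamma$ over size $d$ outside a set $B$ of density less than $\delta/2$. In each of three cases we build a circuit with error less than $\delta$. No implied constant depends on $c$.
\begin{itemize}
\item If $\ell=\log(1/\delta)$, use \cref{lem:basic}(b) with $\eta=\delta/2$. The size is $O(d\ell/\gamma^2)=O(cs)$.
\item If $\ell=\sqrt{\gamma s}$, then $d=c\sqrt{s\gamma^3}$, and \cref{lem:iso} gives size $O(c^2s)$.
\item If $\ell=\log(2^n/(ns))\ge1$, let $\eta=(c_02^{-\ell})^2$. Here $c_0\le1$ is an absolute constant, small enough that the bound in \cref{lem:sparse} is at most $s/2$.

If $\eta\ge2^{-n/10}$, apply \cref{lem:basic}(b), and then use \cref{lem:sparse} to flip the output on all errors outside $B$. The size is $O(cs)+s/2$. If $\eta<2^{-n/10}$, then $n=O(\ell)$. So \cref{lem:basic}(b) with error $2^{-n-1}$ gives a circuit of size $O(cs)$ with no errors outside $B$.
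\end{itemize}
For small $c$, each of these circuits has size at most $s$. This contradicts the hardness of $f$.

To obtain a set, we use the usual random rounding \cite{Imp95}. Apply the first part with $\gamma/4$ in place of $\gamma$, which reduces $D$ by a factor of at most $16$. After decreasing $c$, we get a $(\delta/2)$-smooth $H$ with $\E_H[fC]<\gamma/2$ for every $C$ of size at most $d=cD$.

Put $M=\delta2^n/2$, and include each $x$ in a set $S$ independently with probability $M\cdot H(x)\le1$. By Bernstein's inequality, the event $|S|<M/2$ has probability $e^{-\Omega(M)}$. For each fixed $C$, the event $\sum_{x\in S}f(x)C(x)\ge\gamma M$ likewise has probability $e^{-\Omega(\gamma^2M)}$.

We have $\ell\ge1$, since otherwise $\ell=\sqrt{\gamma s}$ and $D=\gamma\ell<1$. The hypothesis $\delta2^n\ge s\log(n+s)$ therefore gives $\gamma^2M\ge d\log(n+d)/(2c)$. For small $c$, a union bound over the $2^{O(d\log(n+d))}$ circuits shows that some $S$ avoids all these events. This $S$ has density at least $\delta/4$ and satisfies $\E_S[fC]<2\gamma$ for every $C$ of size at most $d$.
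\end{proof}

\begin{remark}\label{rem:top}
For $s=\Theta(2^n/n)$ and large $n$, hardcore \emph{sets} also avoid any dependence on $\delta$. By \cref{lem:sparse}, a function with no exact circuit of size $s$ is $\Omega(1)$-hard for size $s/4$. Apply \cref{thm:sharp} with this constant hardness and with a small constant multiple of $s$. Provided $s\gamma^2$ is large enough, this gives a set of constant density that is $\gamma$-hardcore for size $\Omega(s\gamma^2)$.
\end{remark}

\appendix
\section{The Slack in the Exponent: Proof of \texorpdfstring{\cref{thm:slack}}{Theorem 5}}

Part (i) holds because an average of very small circuits is a polynomial with few monomials. Such a polynomial can be evaluated directly, without sampling.

\begin{proof}[Proof of \cref{thm:slack}(i)]
Suppose not. By \cref{lem:basic}(a), some $p\in\cK_d$ has $fp\ge2\gamma$ outside a set of density less than $\delta$. A circuit of size $d$ depends on at most $2d$ variables. So $p$ is a combination of the $M=\sum_{i\le2d}\binom ni\le\sqrt s$ parities of at most $2d$ variables, with coefficients in $[-1,1]$.

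Round each coefficient to an integer multiple of $\gamma/M$. This changes $p$ by at most $\gamma$, so its sign still equals $f$ outside the exceptional set. Each parity is obtained from a shorter one with one gate, and the sign is then found by adding $M$ integers of $O(\log(M/\gamma))$ bits. The total size is $O(\sqrt s\log s)\le s$, which contradicts the hardness of $f$.
\end{proof}

For part (ii) we follow \cite{BHKT24} in taking a majority of $\Theta(\gamma^{-2})$ simple functions. Ours are random short parities. Each gate of such a parity selects a variable, and so contributes $\Omega_\kappa(\log s)$ bits to the counting argument.

\begin{proof}[Proof of \cref{thm:slack}(ii)]
Put $\eps=1/(4\kappa)$. If $s\gamma^2\ge s^{\eps/4}$, or if $s$ is bounded in terms of $\kappa$ and $\zeta$, apply \cref{thm:tight} with $\delta=0.01$. Otherwise $s$ is large and $\gamma\le s^{-1/4}$, so $n\ge\gamma^{-1/\kappa}\ge s^\eps$. Below, $o(1)$ refers to $s\to\infty$ with $\kappa$ and $\zeta$ fixed.

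Let $m=\lceil s^\eps\rceil\le n$, and let $T$ be the largest odd integer with $T\le(\zeta/(100\gamma))^2$. Then $T\le s$ and $T\to\infty$. For a large absolute constant $K$, let $t$ be the least even integer with $t\ge Ks/(\eps T)$. We have $t=O_{\kappa,\zeta}(s\gamma^2)$, so $t\le\sqrt m$, and
\[\rho\coloneqq m^{-t/4}\le s^{-Ks/(4T)}\le s^{-K/4}.\]
Draw $\sigma_1,\dots,\sigma_T$ independently from $\nu_{m,t}$, and define on $\zo^m$
\[Z\coloneqq\frac1{\sqrt T}\sum_{j=1}^T\chi_{\sigma_j},\qquad f\coloneqq\sign Z.\]

We first find the correlating circuits. For fixed $x$, the signs $\chi_{\sigma_j}(x)$ are independent with mean $b(x)^t$. For uniform $x$, \cref{lem:nu} therefore puts their joint distribution within statistical distance $T\rho=o(1)$ of uniform. By the central limit theorem,
\[\Pr_{x,\sigma}\big[|Z(x)|\le\zeta/20\big]\le\sqrt{2/\pi}\cdot\zeta/20+o(1)\le\zeta/20.\]
By Markov's inequality, with probability at least $0.9$ the set $\{x:|Z(x)|\le\zeta/20\}$ has density at most $\zeta/2$. In that event every $\zeta$-smooth $H$ gives it mass at most $\frac12$, and
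\[\E_j\E_H[f\chi_{\sigma_j}]=\frac{\E_H|Z|}{\sqrt T}\ge\frac{\zeta}{40\sqrt T}\ge2\gamma.\]
So some parity of at most $t$ variables $\gamma$-correlates with $f$ over $H$.

We now prove hardness. Let $\mathcal E$ be the event that no two and no four of the $\sigma_j$, with distinct indices, sum to zero. It fails with probability at most $T^4\rho=o(1)$. On $\mathcal E$ we have $\E_xZ^2=1$ and $\E_xZ^4\le3$, so H\"older's inequality gives $\E_x|Z|\ge1/\sqrt3$.

Fix a circuit $C$, and write $\widehat C(\sigma)=\E_x[C\chi_\sigma]$. Call $\sigma$ \emph{heavy} if $|\widehat C(\sigma)|\ge0.1/\sqrt T$. By Parseval's identity, at most $100T$ vectors are heavy. Suppose that $\mathcal E$ holds and that $C$ errs on less than a $0.01$ fraction of inputs. By Cauchy--Schwarz,
\[\frac1{\sqrt T}\sum_j\widehat C(\sigma_j)=\E_x[CZ]\ge\E_x|Z|-2\sqrt{0.01}\ge0.37.\]
The $\sigma_j$ are distinct, so if $r$ of them are heavy, Parseval and Cauchy--Schwarz bound the left side by $0.1+\sqrt{r/T}$. Hence $r\ge0.07T$.

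By \cref{lem:nu}, the probability that at least $0.07T$ of the $\sigma_j$ are heavy is at most
\[2^T(100T\rho)^{0.07T}\le2^{-\Omega(Ks\log s)}.\]
Circuits of size $s$ on $m\le s$ inputs compute only $2^{O(s\log s)}$ functions. For large $K$, the function $f$ is therefore $0.01$-hard for size $s$ with probability $1-o(1)$. Some choice of $\sigma_1,\dots,\sigma_T$ has both properties.
\end{proof}

\end{document}
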